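\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\smallskip}
\DeclareMathOperator{\mcg}{Mod}

\begin{document}

\title[Commensurators of undistorted subgroups]{Commensurators of undistorted subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated subgroup of the mapping class group of a compact orientable surface with negative Euler characteristic, and let $H$ be an undistorted subgroup of $\Gamma$. We prove that if $H$ is combable, or contains no copy of $F_2\times F_2$, then the commensurator of $H$ in $\Gamma$ is the normalizer of a finite index subgroup of $H$. This extends a theorem of Jim\'enez Rolland--Le\'on \'Alvarez--S\'anchez Salda\~na on virtually abelian subgroups. For an arbitrary undistorted $H$, every finitely generated subgroup of the commensurator normalizes a finite index subgroup of $H$. We also show that neither hypothesis of the first result can be removed: its conclusion fails for a free subgroup of rank two, and it fails for an undistorted subgroup.
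\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Two subgroups of a group $G$ are \emph{commensurable} when their intersection has finite index in each of them. For $H\le G$ we write $C_G(H)$ for the centralizer, $N_G(H)$ for the normalizer, and $N_G[H]$ for the \emph{commensurator}, which consists of those $g\in G$ for which $gHg^{-1}$ is commensurable with $H$. This paper is about the following property of the pair $(G,H)$.

\begin{itemize}
\item[$(\star)$] \emph{Some subgroup $H'$ commensurable with $H$ satisfies $N_G[H]=N_G(H')$.}
\end{itemize}

Let $S$ be a connected compact orientable surface, possibly with boundary and finitely many punctures, with $\chi(S)<0$, and let $\mcg(S)$ be its mapping class group. Property $(\star)$ was established for virtually cyclic subgroups of $\mcg(S)$ by Juan-Pineda--Trujillo-Negrete \cite{JPT16} and Nucinkis--Petrosyan \cite{NP18}. Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite[Theorem 1.1]{JLS} proved it for all virtually abelian subgroups, and applied it to classifying spaces. Commensurators of abelian subgroups have also been studied in biautomatic groups \cite{LM21,Va} and in hierarchically hyperbolic groups \cite{AH26}. Outside the abelian world, commensurators are understood for subgroups supported on subsurfaces \cite{PR00} and for strongly quasiconvex subgroups \cite{Tr19}, the latter in analogy with quasiconvex subgroups of hyperbolic groups \cite{GMRS98}.

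We show that commutativity can be replaced by coarse geometric hypotheses. A subgroup $H$ of a finitely generated group $\Gamma$ is \emph{undistorted} if it is finitely generated and its inclusion is a quasi-isometric embedding. \emph{Combable} groups (Definition \ref{def:comb}) include the hyperbolic, the $\mathrm{CAT}(0)$ and the automatic groups.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finitely generated subgroup of $\mcg(S)$ and let $H$ be an undistorted subgroup of $\Gamma$. Assume that $H$ is combable, or that $H$ has no subgroup isomorphic to $F_2\times F_2$. Then there is a finite index subgroup $H'$ of $H$ such that
\[N_\Gamma[H]=N_\Gamma(H').\]
Moreover, $H'C_\Gamma(H')$ has finite index in $N_\Gamma[H]$.
\end{theorem}

\begin{remark}
Virtually abelian subgroups of $\mcg(S)$ are undistorted \cite{FLM01}, so \cite[Theorem 1.1]{JLS} is a special case. We obtain $H'\le H$ also when $S$ has boundary. Further instances of Theorem \ref{thm:main} are the following.
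\begin{itemize}
\item All undistorted free subgroups and surface subgroups, all finitely generated Veech groups \cite{Ta21}, and the right-angled Artin subgroups of \cite{CLM12}.
\item Every subgroup which is a coarse Lipschitz retract of $\mcg(S)$, since $\mcg(S)$ is automatic \cite{Mo95}.
\item The group $\Gamma$ is allowed to be distorted in $\mcg(S)$. Thus the theorem applies inside finitely generated Torelli groups, inside virtually special groups \cite{Br13}, and inside mapping class groups of closed non-orientable surfaces with punctures \cite{GGM18}.
\end{itemize}
\end{remark}

The proof in \cite{JLS} combines two facts: the commensurator is finitely generated, and a local form of $(\star)$ holds, namely Condition C of Prytu{\l}a \cite{Pr21}. The local form is deduced there from separability and a result of \cite{CKRW20}. We prove it for every undistorted subgroup, with no use of separability.

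\begin{theorem}\label{thm:local}
Let $\Gamma$ be a finitely generated subgroup of $\mcg(S)$, let $H$ be an undistorted subgroup of $\Gamma$, and let $E$ be a finitely generated group with $H\le E\le N_\Gamma[H]$. Then $H$ has a finite index subgroup $H'$ that is normal in $E$, and such that $E/H'C_E(H')$ is virtually nilpotent. In particular, $(\Gamma,H)$ satisfies $(\star)$ whenever $N_\Gamma[H]$ is finitely generated.
\end{theorem}

It is natural to hope that $(\star)$ holds for all undistorted subgroups, or for all subgroups as simple as free groups of finite rank. Both statements are false.

\begin{theorem}\label{thm:sharp}
In each of the following cases there are an orientable surface $S$ and a subgroup $H\le\mcg(S)$ as described, such that $(\mcg(S),H)$ does not satisfy $(\star)$.
\begin{enumerate}[(a)]
\item The group $H$ is free of rank two, and some element of $N_{\mcg(S)}[H]$ normalizes no subgroup commensurable with $H$.
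\item The group $H$ is undistorted in $\mcg(S)$.
\end{enumerate}
\end{theorem}

By (a), Theorems \ref{thm:main} and \ref{thm:local} need the hypothesis on distortion. By (b), Theorem \ref{thm:main} needs its second hypothesis and Theorem \ref{thm:local} needs $E$ to be finitely generated. We do not know whether $(\star)$ holds for all finitely presented undistorted subgroups.

As in \cite{JPT16,NP18,JLS}, the starting point is Ivanov's reduction theory. If $g$ commensurates $H$, then the $g$-translate of a flat in $H$ is shadowed by a flat in $H$ whose Lipschitz constant does not depend on $g$. A degree argument shows that the two flats come uniformly close in a suitable product of mapping class groups of subsurfaces. In dimension one this is the Morse property of pseudo-Anosov axes \cite{Be06}; see \cite{Tr} for a related link between divergence and the distortion of normal subgroups. In higher dimensions the argument is in the spirit of \cite{HKS22}. The sources of the ideas behind Theorem \ref{thm:sharp} are indicated in Section \ref{sec:sharp}.

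\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the facts on mapping class groups that we use. Section \ref{sec:vn} gives algebraic criteria for a commensurated subgroup to be virtually normal. Theorems \ref{thm:main} and \ref{thm:local} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries on mapping class groups}\label{sec:prelim}

Finitely generated groups carry left invariant word metrics, and $|x|$ denotes word length. Gluing a twice-punctured disk to each boundary component of $S$ induces an injection of mapping class groups \cite[Theorem 3.18]{FM12}. Since Theorems \ref{thm:main} and \ref{thm:local} only concern the pair $(\Gamma,H)$, we assume until the end of Section \ref{sec:main} that $S$ has empty boundary.

\subsection{Reduction systems and the cutting homomorphism}
Let $\Pi=\mcg(S)[3]$ be the level $3$ congruence subgroup, which is normal and of finite index. For a possibly empty simplex $\sigma$ of the curve complex, let $\Pi_\sigma$ be its stabilizer in $\Pi$, and let $\hat S_1,\dots,\hat S_l$ be the components of $S\setminus\sigma$. We call a group of mapping classes \emph{large} if it contains two independent pseudo-Anosov elements. The following facts are in \cite[Chapters 1, 7 and 8]{Iv92}; see also \cite[Section 2 and Lemma 4.1]{JLS}.

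\begin{theorem}\label{thm:ivanov}\leavevmode
\begin{enumerate}[(i)]
\item The group $\Pi_\sigma$ fixes each curve of $\sigma$ with its orientation. The resulting homomorphisms $p_i\colon\Pi_\sigma\to\mcg(\hat S_i)$ have torsion-free images.
\item Every $L\le\Pi$ preserves a canonical reduction system $\sigma(L)$. It depends only on the commensurability class of $L$, and $\sigma(gLg^{-1})=g\sigma(L)$. For $\sigma=\sigma(L)$, each $p_i(L)$ is trivial, or generated by a pseudo-Anosov element, or large.
\item A large group contains $F_2$ and has finite centralizer. Its finite index subgroups and its infinite normal subgroups are large.
\item The commensurator of the cyclic group generated by a pseudo-Anosov element is virtually cyclic.
\end{enumerate}
\end{theorem}

We also use that abelian subgroups of $\mcg(S)$ are finitely generated \cite{BLM83}.

\begin{lemma}\label{lem:commute}
Let $x,y\in\Pi_\sigma$. If $\langle p_i(x),p_i(y)\rangle$ is cyclic for every $i$, then $xy=yx$.
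\end{lemma}
\begin{proof}
Let $S_i$ be the surface with boundary that corresponds to $\hat S_i$. By Theorem \ref{thm:ivanov}(i), $x$ and $y$ lift along the natural homomorphism $\prod_i\mcg(S_i)\to\mcg(S)$. The kernel of $\mcg(S_i)\to\mcg(\hat S_i)$ is central, and a central extension of a cyclic group is abelian. Hence the lifts commute.
\end{proof}

\subsection{Projections to pseudo-Anosov axes}
The next lemma is a form of the contraction property of \cite{Be06,Si16}. We include a proof of the version that we need.

\begin{lemma}\label{lem:proj}
Let $M=\mcg(\hat S_i)$ and let $\varphi\in M$ be pseudo-Anosov. There are a constant $c$ and a $c$-Lipschitz function $\pi\colon M\to\Z$, with $\pi(\varphi^n)=n$ for all $n$, that have the following property. For every $r$ there is $R$ such that
\[d(x,\langle\varphi\rangle)>R\ \text{ and }\ d(x,y)\le r\quad\Longrightarrow\quad|\pi(x)-\pi(y)|\le c.\]
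\end{lemma}
\begin{proof}
The group $M$ acts acylindrically on a hyperbolic graph $X$ with $\varphi$ loxodromic. One takes the curve graph \cite{MM99,Bo08}, or a Cayley graph in the sporadic cases where $M$ is virtually free. Fix a vertex $o$, and let $\pi(x)$ be an integer $n$ that minimizes $d_X(xo,\varphi^no)$. By hyperbolicity there is $c_0$ such that, whenever $|\pi(x)-\pi(y)|\ge c_0$, every geodesic from $xo$ to $yo$ passes within $c_0$ of $\varphi^no$ for all $n$ between $\pi(x)$ and $\pi(y)$. In particular $\pi$ is Lipschitz. Choose an integer $c\ge c_0$, larger than the Lipschitz constant, such that only finitely many elements of $M$ move both $o$ and $\varphi^co$ by at most $2c_0$.

Given $r$, fix a geodesic from $o$ to $uo$ for each $u\in M$ with $|u|\le r$, and let $Z$ be the finite set of vertices on these geodesics. Suppose that $d(x,y)\le r$ and $|\pi(x)-\pi(y)|>c$, and put $n=\min\{\pi(x),\pi(y)\}$. Then $x^{-1}\varphi^n$ sends both $o$ and $\varphi^co$ to within $c_0$ of $Z$. By the choice of $c$, only finitely many elements of $M$ do so. Let $R$ bound their lengths.
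\end{proof}

\section{Virtually normal subgroups}\label{sec:vn}

A subgroup $H$ of $E$ is \emph{commensurated} if $N_E[H]=E$. Following \cite{CKRW20}, it is \emph{virtually normal} if it has a finite index subgroup that is normal in $E$. We will use repeatedly that if $H$ is commensurated, and a finite index subgroup $H_1$ of $H$ is normalized by a finite index subgroup of $E$, then $H$ is virtually normal. Indeed, one intersects the finitely many conjugates of $H_1$.

\begin{lemma}\label{lem:vn1}
Let $H$ be commensurated in $E$. Let $W$ be a finitely generated normal subgroup of $E$ that contains a finite index subgroup of $H$. Suppose that some finite index subgroup $W_1$ of $W$ has a homomorphism to $\Z^r$ with kernel $W_1\cap H$. Then $H$ is virtually normal.
\end{lemma}
\begin{proof}
After shrinking $W_1$ we may assume that it is characteristic in $W$, hence normal in $E$. Every conjugate of $W_1\cap H$ lies in $W_1$ and is commensurable with $W_1\cap H$. Its image in $\Z^r$ is therefore finite, and so trivial. Thus $W_1\cap H$ is normal in $E$.
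\end{proof}

\begin{lemma}\label{lem:vn2}
Let $H$ be a finitely generated commensurated subgroup of a finitely generated group $E$. Let $D$ and $K$ be commuting normal subgroups of $E$, such that $HD$ is virtually normal and $HK$ has finite index. Then $H$ is virtually normal.
\end{lemma}
\begin{proof}
The normal core of $HD$ contains $D$, so after passing to a finite index subgroup of $H$ we may assume that $HD$ is normal. Replacing $E$ by $HK$ and $D$ by $D\cap HK$, we may assume that $E=HK$. Then $H\cap D$ is normal in $E$, and after dividing by it we have $H\cap D=1$.

For $d\in D$ and $h\in H\cap d^{-1}Hd$ we have $dhd^{-1}h^{-1}\in H\cap D=1$. So $d$ is centralized by $K$ and by a finite index subgroup of $H$, and it has finitely many conjugates in $E$.

For $e$ in a finite symmetric generating set of $E$ and $h$ in a finite generating set of $H$, write $ehe^{-1}=h'd$ with $h'\in H$ and $d\in D$. Let $D'$ be the normal closure of these finitely many elements $d$. Then $W=HD'$ is normal in $E$. The group $D'$ is finitely generated and its centralizer has finite index in $E$, so $D'$ has a central subgroup $\Z^r$ of finite index. Now apply Lemma \ref{lem:vn1} with $W_1=C_H(D')\times\Z^r$.
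\end{proof}

\section{Commensurators and normalizers of undistorted subgroups}\label{sec:main}

Throughout this section $\Gamma\le\mcg(S)$ is finitely generated and $H$ is undistorted in $\Gamma$. Put
\[G=N_\Gamma[H],\qquad G_0=G\cap\Pi,\qquad H_0=H\cap\Pi,\qquad\sigma=\sigma(H_0).\]
By Theorem \ref{thm:ivanov}(ii) we have $G_0\le\Pi_\sigma$, and we regard the maps $p_i$ as defined on $G_0$. For a set $J$ of indices let $p_J=(p_j)_{j\in J}$. Let $I$ be the set of those $i$ for which $p_i(H_0)$ is large, and let $C=\ker p_I$. If $I$ is empty, then $C=G_0$.

\subsection{Commuting normal subgroups}

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}[(a)]
\item The group $C$ centralizes $H_0$.
\item There are a set $J\subseteq I$ with $\ker p_J=C$ and pairwise commuting subgroups $H_j\le H_0$, for $j\in J$, such that $p_j(H_j)$ is large and $p_i(H_j)=1$ for $i\in J\setminus\{j\}$.
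\end{enumerate}
\end{lemma}
\begin{proof}
If $i\notin I$ and $p_i(H_0)\ne1$, then $p_i(G_0)$ is torsion-free and virtually cyclic by Theorem \ref{thm:ivanov}, hence cyclic. So for $i\notin I$, the images under $p_i$ of an element of $G_0$ and an element of $H_0$ always generate a cyclic group. Part (a) follows from Lemma \ref{lem:commute}.

For (b), take $J\subseteq I$ minimal with $\ker p_J=C$. Put $L_j=\ker p_{J\setminus\{j\}}$ and $H_j=H_0\cap L_j$. By minimality there is $x\in L_j$ with $p_j(x)\ne1$. The element $p_j(x)$ has infinite order, so it does not centralize the large group $p_j(H_0\cap x^{-1}H_0x)$. Hence for some $h\in H_0\cap x^{-1}H_0x$ the commutator $xhx^{-1}h^{-1}\in H_j$ has non-trivial image under $p_j$. Thus $p_j(H_j)$ is an infinite normal subgroup of $p_j(H_0)$, and so it is large.

If $j\ne j'$, then $[H_j,H_{j'}]\le\ker p_J=C$. For $i\in I$, the groups $p_i(H_j)$ and $p_i(H_{j'})$ are therefore commuting normal subgroups of a torsion-free large group, and one of them is trivial. By Lemma \ref{lem:commute} and the first paragraph, $H_j$ and $H_{j'}$ commute.
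\end{proof}

\subsection{Lipschitz flats}

\begin{definition}\label{def:comb}
A finitely generated group $L$ is \emph{combable} if there are an integer $K$ and paths $\gamma_x\colon\mathbb N\to L$, for $x\in L$, such that $\gamma_x(0)=1$, $\gamma_x(t)=x$ for $t\ge K|x|$, and
\[d(\gamma_x(t),\gamma_y(t'))\le K\big(d(x,y)+|t-t'|\big)\quad\text{for all }x,y,t,t'.\]
\end{definition}

This property passes to finite index subgroups and to coarse Lipschitz retracts. The following proposition is the geometric input to both theorems.

\begin{proposition}\label{prop:flat}
Let $J=\{1,\dots,k\}\subseteq I$, after renumbering. Let $h_1,\dots,h_k\in H_0$ be commuting elements such that $\varphi_j=p_j(h_j)$ is pseudo-Anosov and $p_i(h_j)=1$ for $i\in J\setminus\{j\}$. Assume that $k=1$ or that $H$ is combable. Then $p_J(H_0)$ has finite index in $p_J(G_0)$.
\end{proposition}
\begin{proof}
For $v\in\Z^k$ write $h^v=h_1^{v_1}\cdots h_k^{v_k}$. We call a map on a subset of $\Z^k$ \emph{$\lambda$-Lipschitz} if adjacent lattice points have images at distance at most $\lambda$.

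\step{1}{There is $\lambda$ such that for every $g\in G_0$ there are $n\ge1$ and a $\lambda$-Lipschitz map $f\colon\Z^k\to H_0$ with $f(v)=gh^vg^{-1}$ for all $v\in n\Z^k$.}

Since $g$ commensurates $H_0$, we can choose $n\ge|g|_\Gamma$, divisible by $4$, with $gh_j^ng^{-1}\in H_0$ for all $j$. The length of $gh_j^ng^{-1}$ in $\Gamma$ is at most $(2+|h_j|_\Gamma)n$. As $H_0$ is undistorted, its length in $H_0$ is at most $\lambda_1n$, with $\lambda_1$ independent of $g$. Define $f$ on $n\Z^k$ as required, and extend it along the edges of the grid of mesh $n$ by geodesics of $H_0$. This settles the case $k=1$.

If $H$ is combable, we extend $f$ over the cubes of the grid by induction on their dimension $r\ge2$. Suppose that $f$ is $\mu$-Lipschitz on the boundary of an $r$-cube, where $\mu$ is an integer. After a left translation, $|f|\le\mu rn$ on this boundary. Let $x$ be a lattice point of the cube at $\ell^\infty$-distance $\varrho$ from its center. Put $f(x)=1$ if $\varrho\le n/4$. Otherwise put
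\[f(x)=\gamma_{f(\bar x)}\big(4K\mu r(\varrho-n/4)\big),\]
where $\bar x$ is a lattice point of the boundary nearest to the radial projection of $x$. Radial projection is uniformly Lipschitz on $\{\varrho\ge n/4\}$. Hence this extension is Lipschitz with a constant that depends only on $K$, $\mu$ and $r$.

\step{2}{There is $R$ such that for every $g\in G_0$ there is $x\in H_0$ with $d(p_j(g^{-1}x),\langle\varphi_j\rangle)\le R$ for all $j\in J$.}

Let $\pi_j$ be given by Lemma \ref{lem:proj} for $\varphi_j$, with a common constant $c$. Let $f$ be as in Step 1. The maps $f_j(v)=p_j(g^{-1}f(v))$ are $\lambda'$-Lipschitz, with $\lambda'$ independent of $g$. Choose an integer $\ell$ with
\[k!\,(2c/\ell)\,(c\lambda')^{k-1}<1/2,\]
and let $R$ be given by Lemma \ref{lem:proj} for $r=k\ell\lambda'$ and all $j$. Neither $\ell$ nor $R$ depends on $g$.

Triangulate $\mathbb R^k$ in the standard way with vertex set $\ell\Z^k$. The vertices of each simplex can then be ordered so that the consecutive differences are $\ell$ times the $k$ basis vectors, in some order. Let $F\colon\mathbb R^k\to\mathbb R^k$ be affine on simplices and equal to $(\pi_j\circ f_j)_{j\in J}$ on vertices.

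For $v\in n\Z^k$ we have $f_j(v)=\varphi_j^{v_j}p_j(g)^{-1}$. So $F$ is at finite distance, say $b$, from the identity. By degree theory, the image of the ball of radius $T$ about the origin contains the ball of radius $T-b-1$. Comparing volumes as $T\to\infty$, we find a simplex on which $|\det DF|\ge1/2$.

Let $v$ be a vertex of this simplex. All entries of $DF$ have absolute value at most $c\lambda'$. If $d(f_j(v),\langle\varphi_j\rangle)>R$ for some $j$, then the entries of the $j$-th row have absolute value at most $2c/\ell$, which contradicts the choice of $\ell$. Thus $x=f(v)$ is as required.

\step{3}{Conclusion.}

The group $p_J(H_0)$ contains $\prod_j\langle\varphi_j\rangle$. By Step 2 there is a finite set $B$ with $p_J(G_0)\subseteq p_J(H_0)\,B\,p_J(H_0)$. Hence $p_J(G_0)$ is a finite union of double cosets of $p_J(H_0)$. Each of them is a finite union of cosets, because $p_J(H_0)$ is commensurated.
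\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:local}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J$ and the groups $H_j$ from Lemma \ref{lem:structure}. If $|J|\ge2$, then $H$ contains two commuting copies of $F_2$, and hence $F_2\times F_2$. So either $|J|\le1$ or $H$ is combable.

We claim that $H_0C$ has finite index in $G_0$. If $J$ is empty, then $C=G_0$. Otherwise choose $h_j\in H_j$ with $p_j(h_j)$ pseudo-Anosov, and apply Proposition \ref{prop:flat} together with $\ker p_J=C$.

Since $C$ centralizes $H_0$, the group $H_0$ is normalized by the finite index subgroup $H_0C$ of $G$. Therefore $H'=\bigcap_{g\in G}gH_0g^{-1}$ has finite index in $H$. It is normal in $G$, so
\[G\le N_\Gamma(H')\le N_\Gamma[H']=G.\]
Finally, $H'C_\Gamma(H')$ contains $H'C$, which has finite index in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $I=\{1,\dots,k\}$, and put $E_0=E\cap\Pi$ and $K_i=E_0\cap\ker p_i$. By Proposition \ref{prop:flat} applied to the set $\{i\}$, each $H_0K_i$ has finite index in $E_0$.

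Let $D_0=E_0$ and $D_i=K_1\cap\dots\cap K_i$. The images of $D_{i-1}$ and $K_i$ in $E_0/D_i$ commute. By Lemma \ref{lem:vn2} applied in $E_0/D_i$, if $H_0D_{i-1}$ is virtually normal in $E_0$, then so is $H_0D_i$. By induction $H_0D$ is virtually normal, where $D=D_k=E_0\cap C$.

Choose $H_1\le H_0$ of finite index with $H_1D$ normal in $E_0$, and let $W$ be the normal closure of $H_1$ in $E_0$. Then $W=H_1Z$ with $Z=W\cap D$. The normal subgroup $D$ centralizes $H_1$, and hence all its conjugates, so $Z$ is central in $W$. Being an abelian group of mapping classes, $Z$ is finitely generated. Thus $W$ is finitely generated, $H_1$ is normal in $W$, and $W/H_1$ is a finitely generated abelian group. By Lemma \ref{lem:vn1}, $H_1$ is virtually normal in $E_0$. Hence $H_0$ has a finite index subgroup $H'$ that is normal in $E$.

The images of $K_1,\dots,K_k$ in $E/H'C_E(H')$ have finite index, and
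\[[K_1,\dots,K_k]\le D\le C_E(H').\]
So the intersection of these images is a nilpotent subgroup of finite index. If $k=0$, then $D=E_0$ and the quotient is finite.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

If $H'$ is commensurable with $H$ and $g$ normalizes $H'$, then
\begin{equation}\label{eq:index}
[H:H\cap gHg^{-1}]\le[H:H\cap H']\,[H':H\cap H'].
\end{equation}
To disprove $(\star)$ it is therefore enough to find commensurating elements $g$ for which the left hand side is unbounded.

We use Greendlinger's lemma in the following form \cite[Theorems V.4.4, V.9.3 and V.11.2]{LS77}. Consider a symmetrized set of relators satisfying $C'(\lambda)$, with $\lambda\le1/6$, in a free group, a free product, or an amalgamated product. Length counts letters in the first case and syllables in the others. Then every non-trivial element of the normal closure has a normal form that contains more than the fraction $1-3\lambda$ of a cyclically reduced relator. In particular, the factors embed in the quotient.

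\subsection{A free subgroup of rank two}

The construction is a variation on that of Rips \cite{Ri82}. The use of an affine quotient is suggested by \cite{LM21}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
In the free group on $a,b,t$ put
\begin{gather*}
x_1=a^2,\qquad x_2=b,\qquad x_3=aba^{-1}b^{-1},\\
x_4=tat^{-1},\qquad x_5=tb^2t^{-1},\qquad x_6=tbab^{-1}a^{-1}t^{-1}.
\end{gather*}
Let $H=F(a,b)$. The elements $x_1,x_2,x_3$ form a basis of an index two subgroup $U$ of $H$, and $x_4,x_5,x_6$ form a basis of $tU't^{-1}$ for another index two subgroup $U'$. For a large integer $n$, let $E$ be the group with generators $a,b,t$ and relations
\[x_{i+3}=x_i\prod_{(10+i)n<k\le(11+i)n}\big[x_{i+1}^{100k},\,x_{i+2}^{100k}\big],\qquad i=1,2,3.\]
The $i$-th relation turns a basis $(x_i,x_{i+1},x_{i+2})$ of $U$ into a basis $(x_{i+1},x_{i+2},x_{i+3})$. So $E$ is an HNN extension of $H$ with $tU't^{-1}=U$. In particular, $H$ embeds in $E$ and is commensurated.

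When the relators are cyclically reduced, only boundedly many letters cancel at each end of each power $x_j^{\pm100k}$. Each such power thus leaves a maximal periodic subword, whose period and length determine $k$. It follows that a subword containing three consecutive commutators occurs in only one position among the cyclic relators and their inverses. Pieces therefore have length $O(n)$, while relators have length at least $n^2$. For large $n$ the presentation satisfies $C'(1/6)$.

Such a group is hyperbolic and acts geometrically on a $\mathrm{CAT}(0)$ cube complex \cite{Wi04}. So it has a finite index subgroup that embeds in a right-angled Artin group \cite{Ag13,HW08}. By \cite[Corollary 5.2]{Br13}, $E$ embeds in $\mcg(S)$ for some closed orientable $S$.

Send $a$ and $b$ to the standard unit translations of $\mathbb Q^2$, and $t$ to $\mathrm{diag}(2,1/2)$. Then every $x_i$ goes to a translation, and $x_{i+3}$ has the same image as $x_i$, so this defines an affine action of $E$. Consequently
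\[[H:H\cap t^jHt^{-j}]\ge[\Z^2:\Z^2\cap(2^j\Z\times2^{-j}\Z)]=2^j\qquad(j\ge1).\]
By \eqref{eq:index}, $t$ normalizes no subgroup of $\mcg(S)$ commensurable with $H$.
\end{proof}

\subsection{Polygon groups}

For Theorem \ref{thm:sharp}(b) we need undistorted subgroups of right-angled Artin groups that satisfy prescribed infinite families of relations. Let $\Phi$ be a free group of finite rank and let $m\ge8$ be even. Take copies $\Phi^{(1)},\dots,\Phi^{(m)}$ of $\Phi$, and let $B_m(\Phi)$ be the quotient of their free product by the relators
\begin{equation}\label{eq:polygon}
\gamma^{(1)}(\gamma^{(2)})^{-1}\gamma^{(3)}\cdots(\gamma^{(m)})^{-1},\qquad\gamma\in\Phi.
\end{equation}
The group $B_m(\Z)$ is the Bestvina--Brady group of an $m$-cycle, in the presentation of Dicks--Leary \cite{DL99}. Its usual embedding in a right-angled Artin group is distorted \cite{Tr16}. We correct this by bending that embedding along chords of the cycle.

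\begin{proposition}\label{prop:polygon}
The group $B=B_m(\Phi)$ is isomorphic to an undistorted subgroup of a right-angled Artin group.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the graph product of copies $\Phi_a$ of $\Phi$ over the cycle with vertex set $\Z/m$. It is a right-angled Artin group. Write $\gamma_a$ for the copy of $\gamma$ in $\Phi_a$, and say that the letters of $\Phi_a$ have \emph{type} $a$. The rule $\gamma^{(i)}\mapsto\gamma_{i-1}\gamma_i$ defines a homomorphism $\iota\colon B\to\Lambda$.

The group $\Lambda$ acts on the set $\Phi$ on the right, by
\[h\cdot\gamma_a=h\gamma\quad(a\text{ even}),\qquad h\cdot\gamma_a=\gamma^{-1}h\quad(a\text{ odd}),\]
and $\iota(B)$ fixes $1$. A \emph{cocycle} is a map $\kappa$ from $\Phi\times\Lambda$ to a group with $\kappa(h,uu')=\kappa(h,u)\kappa(h\cdot u,u')$. For any cocycle, $b\mapsto\kappa(1,\iota(b))$ is a homomorphism on $B$.

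Fix $b\in B$ and a geodesic word $w$ for $\iota(b)$. Let $w_t$ be its prefix of length $t$, and let $h_t=1\cdot w_t$. A \emph{star} is a set $\{a-1,a,a+1\}$ of vertices. Split $w=w^1\cdots w^r$ from left to right into maximal subwords whose types lie in a star, and put $t_p=|w^1\cdots w^p|$.

\step{1}{We have $|b|\le|w|+2m\sum_{p<r}|h_{t_p}|$.}

For $h\in\Phi$, let $\pi_a(h)\in B$ be the product of the first $a$ factors of the relator \eqref{eq:polygon} for $\gamma=h$. It depends only on $a$ modulo $m$, and it has length at most $m|h|$. Set
\[\kappa(h,u)=\pi_a(h)\,\pi_a(h\cdot u)^{-1}\qquad\text{for }u\in\Phi_a.\]
This defines a cocycle on the free product of the groups $\Phi_a$. Let $\theta_a\colon\Phi_{a-1}*\Phi_a*\Phi_{a+1}\to B$ be given by $\gamma_{a-1}\mapsto\gamma^{(a)}$, $\gamma_a\mapsto1$ and $\gamma_{a+1}\mapsto\gamma^{(a+1)}$. Then
\begin{equation}\label{eq:star}
\kappa(h,u)=\pi_a(h)\,\theta_a(u)\,\pi_a(h\cdot u)^{-1}\qquad\text{for }u\in\Phi_{a-1}*\Phi_a*\Phi_{a+1}.
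\end{equation}
Indeed, for $a$ even we have $\pi_{a+1}(h)=\pi_a(h)h^{(a+1)}$ and $\pi_{a-1}(h)=\pi_a(h)h^{(a)}$, and $h\,(h\cdot\gamma_{a\pm1})^{-1}=\gamma$. For $a$ odd the last factors are inverted, and $h^{-1}(h\cdot\gamma_{a\pm1})=\gamma$.

By \eqref{eq:star}, $\kappa$ respects the commutation relations, so it is a cocycle on $\Lambda$. Also $\kappa(1,\iota(\gamma^{(i)}))=\gamma^{(i)}$, and hence $b=\kappa(1,w)$. Applying \eqref{eq:star} to each $w^p$ gives the inequality.

\step{2}{Bending.}

For a vertex $c$, let $\alpha$ be the arc centered at $c$ of radius $1$ if $c$ is odd, and of radius $2$ if $c$ is even. Both endpoints of $\alpha$ are even. Let $\partial\alpha$ consist of these endpoints and their two neighbors outside $\alpha$. Let $\Lambda_c$ be the graph product obtained by adding a vertex $*$, with vertex group $\Phi$, adjacent exactly to the vertices of $\partial\alpha$. For $u\in\Phi_a$ set
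\[\beta(h,u)=h_*^{-1}\,u\,(h\cdot u)_*\quad(a\in\alpha),\qquad\beta(h,u)=u\quad(a\notin\alpha).\]
If $a$ is an endpoint of $\alpha$, then $\beta(h,\gamma_a)=\gamma_a\gamma_*$. This does not depend on $h$, and it commutes with the vertex group of the outer neighbor of $a$. The commutation relations inside and outside $\alpha$ are clearly respected. So $\beta$ is a cocycle on $\Lambda$, and it gives a homomorphism $\iota_c\colon B\to\Lambda_c$.

A word for $\iota_c(b)$ is obtained from $w$ by inserting $(h_t)_*^{-1}$ at each time $t$ when the type enters $\alpha$, and $(h_t)_*$ at each time when it leaves $\alpha$.

Let $\Lambda'\le\Lambda$ be generated by the vertex groups of $\partial\alpha$. Then $\Lambda_c$ maps to the wreath product $\big(\bigoplus_{\Lambda/\Lambda'}\Phi\big)\rtimes\Lambda$, with $\Phi_*$ going to the coordinate of the trivial coset. The sum of the lengths of the coordinates of the image of $\iota_c(b)$ is at most $|\iota_c(b)|$. The coordinate at a coset $\xi$ is the ordered product of the insertions at the times $t$ with $w_t\in\xi$. Since $w$ is geodesic, these times form an interval, which spans a maximal, possibly empty, subword with types in $\partial\alpha$.

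\step{3}{We have $\sum_{p<r}|h_{t_p}|\le2|w|+\sum_c|\iota_c(b)|$.}

Let $p<r$. The types occurring in $w^p$ and in the next letter do not lie in a star. As $m\ge8$, two of them, $c$ and $c'$, are at distance at least $3$. If either is odd, we take $c$ to be odd; otherwise their distance is at least $4$. For the arc $\alpha$ centered at $c$ we then have $c\in\alpha\setminus\partial\alpha$ and $c'\notin\alpha\cup\partial\alpha$.

Between these two letters there is thus a maximal, possibly empty, subword with types in $\partial\alpha$ such that exactly one of the two letters adjacent to it has type in $\alpha$. Its time interval is contained in $(t_{p-1},t_p]$. Let $y_p$ be the coordinate at the corresponding coset.

The element $y_p$ is a product of an odd number of insertions, which are alternately entries and exits. Between an entry at time $t'$ and the next exit at time $t''$ all letters have even type, so $|h_{t'}^{-1}h_{t''}|\le t''-t'$. Hence $y_p$ equals $vh_t^{-1}$ or $h_tv$, with $|v|\le|w^p|$ and $t\in(t_{p-1},t_p]$. It follows that
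\[|h_{t_p}|\le|y_p|+2|w^p|.\]
Different values of $p$ with the same $c$ give different cosets. Summing over $p$ proves the claim.

\medskip
By Steps 1 and 3,
\[|b|\le(1+4m)|\iota(b)|+2m\sum_c|\iota_c(b)|.\]
So $B$ embeds without distortion in the right-angled Artin group $\Lambda\times\prod_c\Lambda_c$.
\end{proof}

\subsection{A group with finite conjugacy classes of unbounded size}

The subgroup in Theorem \ref{thm:sharp}(b) will be a fibre product over a group $Q$. Commensurating elements will come from finite conjugacy classes in $Q$. As for Mihailova's subgroups of $F_2\times F_2$ (see \cite[Theorem 2]{OS01}), distortion is governed by an isoperimetric inequality, and we must make this inequality linear.

For a subset $\calR$ of a free group $V$, let $\|w\|_\calR\in\mathbb N\cup\{\infty\}$ be the least value of $\sum|u_i|+\sum|y_i|$ over all decompositions
\begin{equation}\label{eq:decomp}
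w=u_0y_1u_1\cdots y_ku_k,\qquad y_i\in\calR^{\pm1},\qquad u_0u_1\cdots u_k=1\text{ in }V.
\end{equation}
This quantity is subadditive, and $\|uwu^{-1}\|_\calR\le\|w\|_\calR+2|u|$. The next lemma is Dehn's algorithm with some bookkeeping.

\begin{lemma}\label{lem:dehn}
Let $R$ be a normal subgroup of $V$, let $\calR\subseteq R$, and let $c>0$. Call a non-empty word $p$ \emph{reducible} if there is a word $q$ with $|q|\le|p|/3$ and $\|pq\|_\calR\le c|p|$. If every non-empty reduced word in $R$ has a reducible subword, then $\|w\|_\calR\le(8+6c)|w|$ for all $w\in R$.
\end{lemma}
\begin{proof}
Starting from $(\emptyset,w)$, we modify a pair of words $(u,v)$ with $uv\in R$, where $u$ is reduced and has no reducible subword. Move the first letter of $v$ to the end of $u$, and reduce $u$ freely. If now $u=u'p$ with $p$ reducible, replace the pair by $(u',q^{-1}v)$.

The quantity $|u|+2|v|$ drops by at least $1$ at each move, and by at least $|p|/3$ at each replacement. So the process ends with $v$ empty, and then $u$ is empty as well. Since
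\[u'pv=u'(pq)u'^{-1}\cdot u'q^{-1}v,\]
we obtain $w=\prod_iu_i'(p_iq_i)u_i'^{-1}$ with $\sum|p_i|\le6|w|$. The closed path $1,u_1',u_2',\dots,1$ in $V$ has length at most $2|w|+\sum|p_i|$. The bound follows.
\end{proof}

Let $V_0$ be free on $s,a_1,\dots,a_{100}$, and let $\tau\colon V_0\to\Z$ be the exponent sum of $s$. For $n\ne0$ put
\[z_n=a_1^na_2^n\cdots a_{100}^n,\]
and let $R_0$ be the normal closure of these words. A piece occupies at most $2/100$ of a relator, so the words $z_n$ satisfy $C'(1/12)$. By Greendlinger's lemma and Lemma \ref{lem:dehn},
\begin{equation}\label{eq:R0}
\|w\|_{\{z_n\}}=O(|w|)\qquad\text{for }w\in R_0.
\end{equation}

No $z_n$ is a proper power. The presentation is therefore aspherical, and the abelianization of $R_0$ is the free $\Z[V_0/R_0]$-module on the $z_n$ \cite[Sections III.10 and V.13]{LS77}. Let
\[A=\bigoplus_{j\ge1}\mathbb F_2[s]/(s^j-1),\]
and let $\epsilon_j$ be the unit of the $j$-th summand. By freeness there is a surjection $\chi\colon R_0\to A$ such that, for all $x\in V_0$,
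\[\chi(xz_nx^{-1})=\begin{cases}s^{\tau(x)}\epsilon_j&\text{if }n=2^j\text{ with }j\ge1,\\0&\text{otherwise.}\end{cases}\]
Put $N_0=\ker\chi$ and $Q_0=V_0/N_0$. Then $A$ is a normal subgroup of $Q_0$, on which $x$ acts as multiplication by $s^{\tau(x)}$. The conjugacy class of $\epsilon_j$ has exactly $j$ elements.

An \emph{atom} is one of the words $s^{\pm1}$ or $z_n^{\pm1}$. A word is \emph{special} if it is a concatenation of atoms; its length is counted before any free reduction.

\begin{lemma}\label{lem:Y}
The group $Q_0$ embeds in a finitely presented group $Y$ in which every special word $w\in N_0$ has area $O(|w|)$.
\end{lemma}
\begin{proof}
For each generator $x$ of $V_0$ there is a homomorphism $Q_0\to\Z$ that sends $x$ to $1$ and every generator into $\{0,\pm1\}$. In particular $x$ has infinite order. Let $Y_0$ be the multiple HNN extension of $Q_0$ with stable letters $t_x$ and relations $t_xxt_x^{-1}=x^2$.

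\step{1}{The word problem of $Y_0$ is in NP.}

Consider products of powers of generators, with exponents written in binary. The \emph{weight} of such a product is the sum of the absolute values of its exponents.

Triviality in $Q_0$ of such a product is decidable in polynomial time. Indeed, if it is freely reduced, non-empty and lies in $R_0$, then it contains more than $3/4$ of a cyclic permutation of some $z_n^{\pm1}$. This subword is found by inspecting the exponents. Replacing it by the inverse of its complement lowers both the weight and the number of factors. We record the corresponding value $s^i\chi(z_n)$ and repeat. The product is trivial in $Q_0$ exactly when we reach the empty word and the recorded values add up to zero.

By Britton's lemma, a word of length $L$ that is trivial in $Y_0$ can be freed of stable letters by at most $L$ pinches. Each pinch replaces a subword $t_x^{\pm1}ut_x^{\mp1}$, where $u=x^k$ in $Q_0$, by $x^{2k}$ or $x^{k/2}$. Here $|k|$ is at most the weight of $u$, by the homomorphisms above. So the number of factors stays at most $L$ and the weight at most $L2^L$. We can thus guess the pinches and verify them in polynomial time.

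\step{2}{The area bound.}

Birget, Olshanskii, Rips and Sapir \cite{BORS02} proved that a finitely generated group with word problem in NP embeds in a finitely presented group with polynomial Dehn function. Let $Y\supseteq Y_0$ be such a group, with the generators of $Y_0$ among its generators.

For a special word $w$, let $\hat w$ be a shortest word that represents it in $Y$. The power $x^n$ is converted into a word of length $O(\log(|n|+1))$ by $O(|n|)$ applications of the relation $t_xxt_x^{-1}=x^2$. It follows that $z\hat z^{-1}$ has area $O(|z|)$ for every atom $z$.

A special word $w$ of length $L$ equals in $Q_0$ a product of at most $(\log_2L)^2$ elements $s^iz_{2^j}s^{-i}$ with $0\le i<j\le\log_2L$, followed by a power $s^e$ with $|e|\le L$. Hence $|\hat w|=O(\log^3(L+1))$.

Write $w=w_1zw_2$, where $z$ is an atom and $w_1,w_2$ are special of length at most $L/2$. The relation $\hat w=\hat w_1\hat z\hat w_2$ has area $O(\log^d(L+1))$ for a fixed $d$. Continue recursively with $w_1$ and $w_2$. The subwords met in the recursion with length in $[2^h,2^{h+1})$ are pairwise disjoint, so there are at most $L2^{-h}$ of them. The area of $w\hat w^{-1}$ is therefore
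\[O\Big(L+\sum_{h\ge0}L\,2^{-h}(h+2)^d\Big)=O(L).\]
If $w\in N_0$, then $\hat w$ is empty.
\end{proof}

Other relations of $Y$ may have large area. We therefore do not work with $Y$ itself, but encode its van Kampen diagrams in new relators.

Choose a finite presentation $\langle\calY\mid\calS\rangle$ of $Y$, where $\calY$ contains the basis of $V_0$, and $\calS$ consists of words of length at most $3$ and is closed under cyclic permutations and inverses. Let $\Phi$ be the free group on the set $\calY\sqcup\calS$. Let $e,e'\colon\Phi\to F(\calY)$ be the identity on $\calY$, where $e$ sends each letter of $\calS$ to the corresponding relator and $e'$ sends it to $1$. Let $\phi\colon\Phi\to V_0$ be $e$ followed by the retraction that kills the other letters of $\calY$. Writing a bar for a second copy of $F(\calY)$, put
\[T(\delta)=e'(\delta)\,\overline{e(\delta)\phi(\delta)^{-1}}\ \in\ \Psi=F(\calY)*\overline{F(\calY)},\qquad W(\delta)=\delta\,T(\delta)\,\delta^{-1}\ \in\ F=\Phi*\Psi.\]
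If $T(\delta)\ne1$, then $|W(\delta)|>2|\delta|$, and the element $W(\delta)^{\pm1}$ determines both $\delta$ and the sign.

Let $V=V_0*F^{(1)}*\dots*F^{(100)}$, where the $F^{(i)}$ are copies of $F$, and extend $\tau$ by zero on these copies. Define
\[r_\delta=\phi^0(\delta)\,W(\delta)^{(1)}\cdots W(\delta)^{(100)}\in V,\qquad\text{where }\phi^0(\delta)=\phi(\delta)s^{-\tau(\phi(\delta))}.\]
We call the factors $W(\delta)^{(i)}$ the \emph{blocks} of $r_\delta$. Let $Q$ be the quotient of the amalgamated product
\[\tilde Q=Q_0*_A(A\times F^{(1)})*_A\dots*_A(A\times F^{(100)})\]
by all the $r_\delta$, and let $N$ be the kernel of $V\to Q$.

\begin{lemma}\label{lem:Q}\leavevmode
\begin{enumerate}[(a)]
\item If $T(\delta)=1$, then $r_\delta\in N_0$. Every special word $w\in N_0$ equals $r_\delta$ in $V$ for some $\delta$ with $|\delta|=O(|w|)$.
\item The group $Q_0$ embeds in $Q$, and each $v\in V$ acts on the normal subgroup $A$ of $Q$ as multiplication by $s^{\tau(v)}$.
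\item Let $\calR$ consist of the $z_n$ and of the $r_\delta$ with $T(\delta)\ne1$. Then $\|w\|_\calR=O(|w|)$ for $w\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $T(\delta)=1$, then $e'(\delta)=1$, so $e(\delta)$ is trivial in $Y$. Also $e(\delta)=\phi(\delta)\in V_0$. Hence $\phi(\delta)\in N_0$ and $r_\delta=\phi(\delta)$.

Conversely, by Lemma \ref{lem:Y} a special word $w\in N_0$ bounds a van Kampen diagram over $Y$ with $O(|w|)$ edges. By \cite[Lemma 1]{OS01}, the boundary label of a diagram with $k$ edges has a decomposition \eqref{eq:decomp} over $\calS$, with one factor $y_i$ for each cell and with $\sum|u_i|\le4k$. Read this decomposition as an element $\delta\in\Phi$. Then $e(\delta)=w$ and $e'(\delta)=1$, so $T(\delta)=1$ and $r_\delta=w$.

(b) The subgroup $A$ is normal in $\tilde Q$, with the stated action, and
\[\tilde Q/A=(V_0/R_0)*F^{(1)}*\dots*F^{(100)}.\]
By (a) we need only consider the $r_\delta$ with $T(\delta)\ne1$. They have $100$ or $101$ syllables, and they centralize $A$ because $\tau(r_\delta)=0$.

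Suppose that two elements of the symmetrized set of relators, in $\tilde Q$ or in $\tilde Q/A$, have a common initial segment with at least four syllables. One of its interior syllables is a block or the inverse of a block, modulo $A$. This determines $\delta$, the sign, and the position in $r_\delta^{\pm1}$. The two elements are then conjugates of $r_\delta^{\pm1}$ by elements that agree modulo $A$, and so they are equal. Thus pieces have at most three syllables, and $C'(1/30)$ holds in both groups. In particular $Q_0$ embeds in $Q$.

(c) We apply Lemma \ref{lem:dehn} to the kernel $R\supseteq N$ of $V\to Q/A$. Let $w\in R$ be reduced and non-empty. If one of its $V_0$-syllables lies in $R_0$, then this syllable is reducible by \eqref{eq:R0}, with $q$ empty.

Otherwise the syllables of $w$ give a normal form in $\tilde Q/A$. By Greendlinger's lemma, $w$ has a subword $p$ that consists of at least $80$ consecutive blocks of a cyclic permutation of some $r_\delta^{\pm1}$, except that the factor $\phi^0(\delta)$, if it is crossed, is replaced by a word $v\in R_0\,\phi^0(\delta)$. If it is not crossed, put $v=\phi^0(\delta)$. Let $q$ be the remaining part of the cyclic relator. Since $|\phi^0(\delta)|\le6|\delta|\le3|W(\delta)|$, we have
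\[|q|\le23\,|W(\delta)|\le|p|/3.\]
Moreover $pq$ is a cyclic permutation of $\big(v\,\phi^0(\delta)^{-1}\,r_\delta\big)^{\pm1}$, and $v\,\phi^0(\delta)^{-1}\in R_0$ has length $O(|p|)$. By \eqref{eq:R0}, $\|pq\|_\calR=O(|p|)$. So $p$ is reducible.
\end{proof}

\subsection{An undistorted subgroup}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
We construct a group $P$ whose relations account for all of $N$ at linear cost, and then take the fibre product of $P$ and $V$ over $Q$.

\step{1}{The group $P_1$.}

As a function of $\delta$, the word $r_\delta$ is a product of $502$ factors, each of which is a homomorphism $\Phi\to V$ or the pointwise inverse of one. After inserting trivial homomorphisms we can write
\[r_\delta=f_1(\delta)f_2(\delta)^{-1}\cdots f_m(\delta)^{-1}\]
with $m=1004$ and homomorphisms $f_i\colon\Phi\to V$. Let $\psi\colon\Phi^{(1)}*\dots*\Phi^{(m)}\to V$ be given by the $f_i$, and let $\tilde r_\delta$ be the relator \eqref{eq:polygon} for $\gamma=\delta$. Then $\psi(\tilde r_\delta)=r_\delta$. So $\psi$ induces a homomorphism from $P_1=B_m(\Phi)$ to $Q$.

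\step{2}{The group $P_2$.}

Let $U$ be free on $b_1,\dots,b_{100}$, let $\zeta_n=b_1^n\cdots b_{100}^n$, and let $B$ be the quotient of $U$ by all the $\zeta_n$. Thus $B\cong B_{100}(\Z)$. Let $P_2$ be the image of
\[V*U\longrightarrow(\langle s\rangle*U)\times(V*B).\]
Here the first coordinate is the retraction $\mathrm{pr}$ that kills all basis elements of $V$ except $s$, and the second is the quotient map. Let $\psi\colon V*U\to V$ be the identity on $V$, with $\psi(b_i)=a_i$.

An element $y\in V*U$ with trivial second coordinate is a product of conjugates $x_j\zeta_{n_j}^{\pm1}x_j^{-1}$. By Lemma \ref{lem:Q}(b), the image of $\psi(y)$ in $Q$ is
\[\sum_js^{\tau(\psi(x_j))}\chi(z_{n_j})\in A.\]
This sum does not change if $y$ is replaced by $\mathrm{pr}(y)$. Hence it vanishes when the first coordinate of $y$ is also trivial, and $\psi$ induces a homomorphism $P_2\to Q$.

The group $P_2$ is undistorted in the product. Indeed, given $(y_1,y_2)\in P_2$, multiply it by $|y_2|$ generators of $P_2$ to reach an element $(y,1)$ with $|y|\le|y_1|+|y_2|$. The two coordinates of any element of $P_2$ have the same image in $\langle s\rangle*B$, so $y$ is trivial in that group. The word $y$, read in $V*U$, therefore represents $(y,1)$.

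\step{3}{Let $P=P_1*P_2$, and let $F(X)=\Phi^{(1)}*\dots*\Phi^{(m)}*V*U$. For every $w\in N$ there is $y\in F(X)$, trivial in $P$, with $\psi(y)=w$ and $|y|=O(|w|)$.}

Take a decomposition \eqref{eq:decomp} of $w$ as in Lemma \ref{lem:Q}(c). Replace each factor $r_\delta^{\pm1}$ by $\tilde r_\delta^{\pm1}$, and each factor $z_n^{\pm1}$ by $\zeta_n^{\pm1}$. We obtain $\tilde w\in F(X)$ with $\psi(\tilde w)=w$. Its length is $O(|w|)$, because $|\delta|\le|r_\delta|$ when $T(\delta)\ne1$.

Let $\tilde w'$ be obtained from $\tilde w$ by deleting the factors $\tilde r_\delta^{\pm1}$. Let $\tilde w''$ be obtained from $\tilde w'$ by replacing each $u_i$ by $s^{\tau(u_i)}$. Clearly $\tilde w=\tilde w'$ in $P$. The words $\tilde w'$ and $\tilde w''$ have the same first coordinate in $P_2$. Their second coordinates are trivial, since $u_0\cdots u_k=1$. Hence $\tilde w=\tilde w''$ in $P$.

It follows that the special word $\psi(\tilde w'')$ lies in $N\cap V_0=N_0$. By Lemma \ref{lem:Q}(a) it equals $r_\delta$ for some $\delta$ with $|\delta|=O(|w|)$. Take $y=\tilde w\,(\tilde w'')^{-1}\,\tilde r_\delta$.

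\step{4}{The fibre product.}

Let $H$ be the subgroup of $P\times V$ formed by the pairs whose coordinates have the same image in $Q$. Given $(p,v)\in H$, represent $p$ by a word $x\in F(X)$ of length $|p|$. Then $w=\psi(x)^{-1}v$ lies in $N$ and has length $O(|p|+|v|)$. With $y$ as in Step 3 we get
\[(p,v)=\big(xy,\psi(xy)\big).\]
So $H$ is generated by the pairs $(x,\psi(x))$ with $x\in X$, and it is undistorted in $P\times V$.

By Proposition \ref{prop:polygon} and Step 2, the group $P\times V$ is an undistorted subgroup of a right-angled Artin group, since free and direct products preserve this property. By \cite{CLM12}, every right-angled Artin group is an undistorted subgroup of the mapping class group of some orientable surface. Thus $H$ is undistorted in some $\mcg(S)$.

Finally, let $g_j=(1,z_{2^j})\in P\times V$. For $(p,v)\in H$, the conjugate $g_j^{\mp1}(p,v)g_j^{\pm1}$ lies in $H$ if and only if $v$ commutes with $\epsilon_j$ in $Q$. This happens exactly when $j$ divides $\tau(v)$. Since $H$ projects onto $V$, we get
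\[[H:H\cap g_j^{\pm1}Hg_j^{\mp1}]=j.\]
So every $g_j$ commensurates $H$, and by \eqref{eq:index} no subgroup commensurable with $H$ is normalized by all of them.
\end{proof}

\end{document}
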